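# Long-time traces of the initial condition beyond the large-$n$ limit

Claude

*Autonomous unpublished manuscript*

## Abstract

The amplitude $M_\infty$ of the final exponential decay of the order parameter after a quench to $T\gtrsim T_c$ is studied for the $n$-component model A in the bulk. Ritschel and Diehl inferred its dependence on the initial magnetization $m_i$ from scaling and computed it for $n=\infty$. Here it is computed for arbitrary $n$ in $d=4-\epsilon$ dimensions. For small $m_i$, $M_\infty$ is a universal multiple of the critical short-time law $\propto m_it^{\theta'}$ evaluated at the relaxation time. This multiple is obtained to order $\epsilon^2$, and the full scaling function to order $\epsilon$. A factorization of $M_\infty$ also yields $\theta'$ analytically to order $\epsilon^3$. The result corrects the published numerical three-loop value.

&nbsp;

How large is the trace that the initial state leaves in the last stage of relaxation of a nearly critical magnet? Ritschel and Diehl [1] showed that such a trace exists, but could calculate it only for infinitely many order-parameter components. We calculate it for every $n$, including the Ising, XY, and Heisenberg cases.

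Consider an infinite system with relaxational dynamics (model A of Ref. [2]). It is prepared at high temperature with magnetization $m_i$ and quenched at $t=0$ to a small reduced temperature $\tau\ge0$. At $\tau=0$ the magnetization obeys [3]

$$
m_c(t)\approx C_m\,t^{-\beta/\nu z}\times\begin{cases}(t/t_i)^{x_i/z},&t\ll t_i,\\ 1,&t\gg t_i,\end{cases}\tag{1}
$$

with $x_i=\beta/\nu+z\theta'$ and $t_i\sim m_i^{-z/x_i}$. We use (1) to fix $C_m$ and $t_i$. For $\tau>0$ and $t\to\infty$, the prediction of Ref. [1] is

$$
m(t)\approx M_\infty e^{-t/t_\tau},\qquad M_\infty=C_m\,t_\tau^{-\beta/\nu z}\mathcal A_b(y),\qquad y=t_i/t_\tau,\tag{2}
$$

with $M_\infty\propto m_it_\tau^{\theta'}$ for $y\gg1$. No free normalization is left in $\mathcal A_b$. Its two ends define the universal ratios

$$
\mathcal R_i=\lim_{y\to\infty}\frac{M_\infty}{m_c(t_\tau)},\qquad \mathcal R_\infty=\lim_{y\to0}\frac{M_\infty}{m_c(t_\tau)} .\tag{3}
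$$

Related work has dealt with finite systems at $T_c$ [4] and with critical aging from magnetized states [5]. Nonlinear relaxation near $T_c$, including some amplitude ratios, was treated at one loop for $n=1$ before $\theta'$ was discovered [6]. We know of no calculation of $\mathcal R_i$ or $\mathcal A_b(y)$ at finite $n$. The exponent $\theta'$ was found to two loops in Ref. [3]. Prudnikov et al. [7] added a three-loop term in numerical form, which is still the perturbative benchmark [8].

Our results are as follows. Write $l_2=\ln2$, $l_3=\ln3$, $\mathsf L=\mathrm{Li}_2(1/3)$, and $\gamma_E$ for Euler's constant. For small $m_i$,

$$
\ln\mathcal R_i=-(1+\gamma_E+l_2)\,\theta'-\Big(1+\frac{\pi^2}6\Big)\theta'^2+3\kappa\,\eta+O(\epsilon^3),\tag{4}
$$

where $\eta$ is the static correlation exponent and

$$
\kappa=\tfrac32\ln\tfrac43-\tfrac{\pi^2}{24}+\mathsf L+\tfrac12l_3^2-l_2l_3=0.22848 .
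$$

Thus *the short-time law at $T_c$ determines the long-time amplitude above $T_c$, including its prefactor*.

The exponent is given by

$$
z\theta'=2-\eta-z+\tfrac12\big(2-\eta-\nu^{-1}\big)+2a\,l_2\,u_*^2+2a\,(a\rho_a+b\rho_b)\,u_*^3+O(\epsilon^4).\tag{5}
$$

Here $a=(n+2)/6$, $b=(n+8)/6$, $u_*$ is the fixed-point coupling, and

$$
\begin{aligned}
\rho_a&=\tfrac14+l_2-\tfrac34l_3-\tfrac{5\pi^2}{12}+6\mathsf L+2l_3^2-2l_2l_3=-0.90497,\\
\rho_b&=\tfrac53l_2-2l_3-\tfrac{\pi^2}{24}+\tfrac76\mathsf L+\tfrac7{12}l_3^2-\tfrac{11}3l_2l_3+\tfrac{16}3l_2^2-\tfrac13\mathcal J=-1.3919 .
\end{aligned}\tag{6}
$$

The constant $\mathcal J$ is the single integral of elementary functions given in (30). With $N=n+8$, (5) becomes

$$
\theta'=\frac{(n+2)\epsilon}{4N}\Big[1+\frac{6\epsilon}{N^2}\Big(n+3+N\ln\frac32\Big)-\frac{\epsilon^2}{N^4}\big(6.754n^3+116.5n^2+1066n+2730\big)\Big]+O(\epsilon^4).\tag{7}
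$$

For arbitrary $m_i$, put $X=[1+(\mathcal R_\infty/\mathcal R_i)^2y^{2x_i/z}]^{-1}$. Then

$$
\mathcal A_b(y)=\mathcal R_\infty\sqrt X\,\Big\{1+\frac{3\epsilon}{4N}\big[X\,\Omega(1)-\Omega(X)\big]+O(\epsilon^2)\Big\},\tag{8}
$$

$$
\ln\mathcal R_\infty=\frac{l_2}2-\frac\epsilon4(\gamma_E+l_2)+\frac{3\epsilon}{4N}\Big[\frac{13}2-4l_2-\Omega(1)\Big]+O(\epsilon^2),\tag{9}
$$

where

$$
\Omega(X)=\sum_{k\ge1}\frac{(k+2)h_k-(k-1)h_{k-1}}{k+1}X^{k+1},\qquad \Omega(1)=1.6808,\tag{10}
$$

and $h_k=(k+2)\ln(k+2)-2(k+1)\ln(k+1)+k\ln k$.

To derive these results we start from the Langevin equation

$$
\partial_t\phi=\big(\Delta-\tau-\tfrac g6\phi^2\big)\phi+\zeta,\qquad \langle\zeta_\alpha(\mathbf x,t)\zeta_\beta(\mathbf x',t')\rangle=2\delta_{\alpha\beta}\,\delta(\mathbf x-\mathbf x')\,\delta(t-t'),\tag{11}
$$

with a uniform initial field of magnitude $m_i$. From Ref. [3] we take two facts: short-range initial fluctuations are irrelevant, and the only renormalization beyond those of equilibrium is a multiplicative one of $m_i$.

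We use dimensional regularization and set $\delta=\epsilon/2$. A factor $(4\pi)^{-d/2}$ is absorbed in $g$ at fixed $gm^2$, so that $\int_{\mathbf q}e^{-\alpha q^2}=\alpha^{-d/2}$. An integral sign without a differential stands for integration over all loop momenta. In minimal subtraction $g=\mu^\epsilon u(1+bu/\delta+\dots)$. The equilibrium results we need are [9,10]

$$
\begin{aligned}
u_*&=\frac{3\epsilon}N\Big[1+\frac{3(3n+14)}{N^2}\epsilon+\dots\Big],\qquad
\eta=\frac{(n+2)\epsilon^2}{2N^2}\Big[1+\frac{272+56n-n^2}{4N^2}\epsilon+\dots\Big],\\
2-\eta-\frac1\nu&=\frac{(n+2)\epsilon}N\Big[1+\frac{6(n+3)}{N^2}\epsilon+\frac{1568+976n+202n^2-n^3-48\zeta(3)N(5n+22)}{4N^4}\epsilon^2+\dots\Big],\\
z&=2+\big(6\ln\tfrac43-1\big)(1-0.1885\,\epsilon+\dots)\,\eta .
\end{aligned}\tag{12}
$$

We begin with small $m_i$. Let $K(t)=\lim_{m_i\to0}m(t)/m_i$ and $K_\infty=\lim_{t\to\infty}e^{t/t_\tau}K(t)$. Dyson's equation gives

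$$
\frac{\dot K}K=-r(t)+\int_0^tds\,\Sigma(t,s)\frac{K(s)}{K(t)},\qquad \ln K_\infty=\int_0^\infty dt\Big(\frac{\dot K}K+\frac1{t_\tau}\Big).\tag{13}
$$

Here $r(t)$ is $\tau$ plus the full tadpole, and $\Sigma$ is the remaining self-energy at zero momentum. We expand about $r=r(\infty)$. With $E_j=q_j^2+r$, line $j$ carries, for $t>s$, one of the propagators

$$
G_j=e^{-E_j(t-s)},\qquad C_j=E_j^{-1}\big[e^{-E_j(t-s)}-e^{-E_j(t+s)}\big].\tag{14}
$$

Each graph has its static symmetry factor. Every vertex except the latest sends exactly one line $G$ to a later vertex, and all other lines are $C$.

We call the second term of $C$ its image, and denote by $I$ the set of lines on which the image is taken. We write $E_I=\sum_{j\in I}E_j$, so that $E_{12}=E_1+E_2$. A bar means that $r$ is subtracted, as in $\bar E_I=E_I-r$. This shift comes from the factor $K(s)/K(t)$.

The key step is the factorization

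$$
K_\infty=Z\,\Big(\frac{\partial\tau}{\partial\chi^{-1}}\Big)^{1/2}e^{W},\tag{15}
$$

which defines $W$. Here $\chi$ is the static susceptibility, and $Ze^{-t/t_\tau}$ is the long-time form of the equilibrium response function at zero momentum. To the required order,

$$
\begin{aligned}
\ln Z&=-\int_0^\infty d\sigma\,\sigma\,e^{\sigma/t_\tau}\,\Sigma_{\rm eq}(\sigma),\\
\tau&=r-ag\!\int\!\frac1{E_1}-\frac{a^2g^3}3\!\int\!\frac1{E_1^2E_2E_3E_4},\\
\chi^{-1}&=r-\frac{ag^2}3\!\int\!\frac1{E_1E_2E_3}+\frac{abg^3}3\!\int\!\frac1{E_1\cdots E_5}.
\end{aligned}\tag{16}
$$

In the graphs with three or four lines the momenta add up to zero. In the five-line graph $\mathbf q_1+\mathbf q_2=\mathbf q_3+\mathbf q_4=\mathbf q_5$.

In terms of the correlation length $\xi$, the first two factors of (15) scale as $Z\sim\chi/t_\tau\sim\xi^{2-\eta-z}$ and $\xi^{(2-\eta-1/\nu)/2}$. The quantity $W$ renormalizes additively. If its overall counterterm removes the simple pole $\rho_ju^j/(j\delta)$ at $j$ loops, the renormalization group gives $e^W\sim\xi^{2\sum_j\rho_ju_*^j}$. Hence (5) amounts to

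$$
\rho_1=0,\qquad\rho_2=a\,l_2,\qquad\rho_3=a^2\rho_a+ab\rho_b .
$$

We now list the contributions to $W$. The pure tadpole graphs are summed as in Ref. [1]. For them $K^{-2}$ has the Laplace transform

$$
\big(p+\hat g\,p^{1-\delta}-2\tau\big)^{-1},\qquad\hat g=-2^\delta\,\Gamma(\delta-1)\,ag .\tag{17}
$$

The pole at $p=2r$ gives $K_\infty^2=1+ag\int E_1^{-2}$. This equals the corresponding part of $\partial\tau/\partial\chi^{-1}$, so these graphs drop out of $W$. In particular, $\rho_1=0$.

A term without images contributes to (13) only because its vertices must lie at positive times. It yields its equilibrium integrand multiplied by minus the time between its earliest and latest vertices. For the sunset graph $ag^2C_1C_2G_3$, this is exactly its share of $\ln Z$. The terms with images give $(-1)^{|I|}(Q-E_I)/(2E_I\bar Q)$ times $ag^2/(3E_1E_2E_3)$, where $Q=E_{123}$. Subtracting the static part leaves

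$$
W_2=\frac{ag^2}6\int\frac1{E_1E_2E_3}\Big[\frac Q{\bar Q}P_{123}-\frac r{\bar Q}\sum_j\frac1{E_j}\Big],\qquad P_{ijk}=\frac1{E_{ij}}+\frac1{E_{ik}}+\frac1{E_{jk}} .\tag{18}
$$

Three graphs remain at three loops. The first is the tadpole with a sunset inserted. The insertion changes the equal-time correlator by an amount $c(t)$ that obeys

$$
\dot c=-2E_1c+2J,\qquad J=\frac{ag^2}3\int_0^tds\sum_{j=1}^4G_j\prod_{k\ne j}C_k,
$$

with momentum integrals suppressed. From (14) one finds $J(\infty)=ag^2/(3E_1E_2E_3E_4)$ and

$$
\int_0^\infty dt\,[c(t)-c(\infty)]=\frac{J(\infty)}{2E_1}\Big[{\sum_I}'\frac{(-1)^{|I|}}{E_I}-\frac1{E_1}\Big].
$$

The prime restricts the sum to nonempty proper subsets of $\{1,2,3,4\}$. Multiplying by $-ag$ and subtracting the static part gives

$$
W_A=\frac{a^2g^3}2\int\frac1{E_1^2E_2E_3E_4}\Big[\frac1{E_{123}}+\frac1{3E_{234}}-\frac1{E_{12}}-\frac1{E_{23}}\Big].\tag{19}
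$$

The second graph is the sunset with a tadpole inserted. To first order $r(t)-r=\dot\ell$, with $\ell(t)=\frac{ag}2\int e^{-2E_0t}/E_0^2$. The resulting change of $G_3$ cancels that of $K(s)/K(t)$. The correlator $C_j$ changes by

$$
[\ell(s)-\ell(t)]\,C_j+4G_j\int_0^sds'\,e^{-2E_j(s-s')}[\ell(s')-\ell(s)].
$$

Integration over $s$ and $t$ then gives

$$
W_B=a^2g^3\!\int\!\frac1{E_0^2E_2\bar Q}\Big\{\frac{E_0}{E_1(\bar Q+2E_0)}\Big[\frac1{E_0}-\frac2{E_{01}}+\frac1{E_{012}}\Big]+\frac1{E_1E_{01}}-\frac{E_0}{E_{02}E_{12}E_{012}}\Big\}.\tag{20}
$$

In the third graph, lines 1 and 2 join the latest vertex to the inner one. Lines 3 and 4 join the inner vertex to the one at which $K(s)$ enters, and line 5 joins the two outer vertices. There are two time orderings.

If the inner vertex is intermediate in time, the three time intervals produce the denominators $\bar E_{125}$, $\bar E_{345}+2E_{12\cap I}$, and $2E_I$. If it is the earliest, they produce $\bar E_{125}$, $E_{1234}$, and $2E_I$, with numerator $E_5E_{1234\setminus I}$. In this second ordering the term without images is not exhausted by $\ln Z$, and leaves $-E_5/(\bar E_{125}E_{1234})$. Altogether,

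$$
\begin{aligned}
W_C&=-\frac{abg^3}6\int\frac\Phi{E_1\cdots E_5},\\
\Phi&=\sum_{j=1}^5\frac1{E_j}+\sum_{I\ne\emptyset}\frac{(-1)^{|I|}E_{12\setminus I}\,E_{345\setminus I}}{E_I\,\bar E_{125}\,(\bar E_{345}+2E_{12\cap I})}+\frac{E_5}{\bar E_{125}}{\sum_I}'\frac{(-1)^{|I|}}{E_I}.
\end{aligned}\tag{21}
$$

These integrands can be tested in $d=0$, where $W$ is obtainable without graphs. The slowest mode of the backward Fokker–Planck operator is $\psi=\phi_1\sum_{k\ge0}\psi_k\phi^{2k}$, with $\psi_0=1$, $\psi_{-1}=0$, $\psi_k=O(g^k)$, and

$$
2(k+1)(2k+n+2)\psi_{k+1}=\big[(2k+1)\tau-t_\tau^{-1}\big]\psi_k+\tfrac g6(2k-1)\psi_{k-1}.
$$

Moreover $K_\infty/Z=t_\tau/\langle\phi_1\psi\rangle_{\rm eq}$. Iterating, one finds at $r=1$

$$
W=\tfrac18ag^2-\big(\tfrac1{36}a^2+\tfrac29ab\big)g^3+O(g^4).
$$

Setting all $E_j=1$ in (18)–(21) gives the coefficients $\frac18$, $-\frac5{18}$, $\frac14$, and $-\frac29$, in agreement with this.

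We turn to the poles. Overall counterterms do not depend on the infrared regulator [11], so we may drop the bars and put $E_j=q_j^2$. For an integral $F$ without subdivergences, the residue $\rho[F]$ is its value in $d=4$ with one squared momentum, or one time, fixed at unity.

In $d=4$ the radial measure is $E\,dE$. The angular averages of $(\mathbf q+\mathbf q')^{-2}$ and $\ln(\mathbf q+\mathbf q')^2$ are $1/E_>$ and $\ln E_>+E_</2E_>$, where $E_>$ and $E_<$ are the larger and smaller of $q^2$ and $q'^2$. In position space, with $w=\mathbf x^2/4$ and measure $w\,dw$,

$$
e^{-\alpha E}\to\alpha^{-2}e^{-w/\alpha},\qquad e^{-\alpha E}/E\to(1-e^{-w/\alpha})/w .\tag{22}
$$

From (18) we obtain at once

$$
\rho_2=\frac a2\int_0^\infty\frac{dE}{(1+E)\max(1,E)}=a\,l_2,
$$

which reproduces the two-loop exponent of Ref. [3].

The subdivergences of $W_A$ and $W_B$ cancel each other. To see this, use the symmetry of the sunset in (20). In the first term replace $1/(E_1E_2)$ by $Q/(3E_1E_2E_3)$. In the term containing $1/(E_1E_{01})$, replace $1/(E_2Q)$ by $(1-E_1/Q)/(2E_2E_3)$. Then $W_A+W_B=a^2g^3\sum_{k=1}^5F_k$, where

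$$
\begin{aligned}
F_1&=\frac12\int\frac{\Pi(\mathbf q_1)-\Pi(\mathbf q_0+\mathbf q_1)}{E_0^2E_1E_{01}},\qquad
F_2=-\frac12\int\frac1{E_1E_2E_3E_4E_{23}E_{123}},\\
F_3&=\int\frac1{6E_1^2E_2E_3E_4E_{234}}+\int\frac1{E_0^2E_1E_2E_3Q}\Big[\frac Q{3(Q+2E_0)}-\frac{E_1}{2E_{01}}\Big],\\
F_4&=\int\frac{E_{012}^{-1}-2E_{01}^{-1}}{E_0E_1E_2Q(Q+2E_0)},\qquad
F_5=-\int\frac1{E_0E_2QE_{02}E_{12}E_{012}}.
\end{aligned}\tag{23}
$$

Here $\Pi(\mathbf k)=\int_{\mathbf q}q^{-2}(\mathbf q+\mathbf k)^{-2}$ is the static bubble, which equals $-\ln k^2$ plus a constant in $d=4$. Each $F_k$ is free of subdivergences, and the residues are

$$
\begin{aligned}
\rho[F_1]&=\frac12\int_0^1dv\Big[\frac12-\frac{\ln v}{1+v}\Big]=\tfrac14+\tfrac{\pi^2}{24},\\
\rho[F_2]&=-\frac12\int_0^1d\alpha\int_0^\infty\frac{dw}{w^3}(1-e^{-w/\alpha})(1-e^{-w})^2\\
&=l_2-\tfrac34l_3-\tfrac{\pi^2}{12}+\mathsf L+\tfrac12l_3^2-l_2l_3,\\
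\rho[F_3]&=\int_0^\infty\frac{dw}{6w^2}(1-e^{-w})^3(1-\gamma_E-\ln4w)-\frac12\int_0^1dv\,\ln\frac v{1-v}\,\ln\frac{(1+v)^2}{v(2+v)}\\
&=\tfrac12\mathsf L-\tfrac34l_3^2+2l_2l_3-l_2^2,\\
\rho[F_4]&=\int_0^1\frac{dv}{2v^2}\ln\frac{1+v}{1-v}\,\ln\frac{(2+v)^2}{4(1+2v)}=-\tfrac{\pi^2}8+\tfrac32\mathsf L+\tfrac34l_3^2-3l_2l_3+3l_2^2,\\
\rho[F_5]&=-\int_0^{1/2}dv\Big[\frac{\pi^2}6-\mathrm{Li}_2\Big(\frac{v(2-v)}{1-v^2}\Big)\Big]=-\tfrac{\pi^2}4+3\mathsf L+\tfrac32l_3^2-2l_2^2 .
\end{aligned}\tag{24}
$$

The first line follows from the angular average and the second from (22). In the other three, the time conjugate to $Q$ (or to $E_{234}$) is fixed at unity, and the steps are these.

In $F_3$ we cut off the squared line at $E_0>\Lambda$. Integrating over that line in the three terms gives $1-2\gamma_E-\ln(w\Lambda)$, $\ln(Q/2\Lambda)$, and $\ln(E_1/\Lambda)$. The cutoff cancels because $\frac16+\frac13-\frac12=0$. We then use $E^{-1}\ln E=-\int_0^\infty d\alpha\,e^{-\alpha E}(\gamma_E+\ln\alpha)$, with $v=1/(1+\alpha)$ in the last term.

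In $F_4$ we restore the time $s$ conjugate to $2E_{012}$ and $2E_{01}$. The $E_0$ integral gives $\ln(1+1/s)$, and we put $v=1/(1+2s)$.

In $F_5$ the $E_0$ integral gives $-1/Q$ times

$$
\frac{\ln(E_{12}/E_2)}{E_1E_2E_{12}}=\int_0^\infty\!d\alpha\,d\alpha'\,e^{-\alpha E_{12}-\alpha'E_2}\big[(\alpha+\alpha')\ln(\alpha+\alpha')-\alpha\ln\alpha-\alpha'\ln\alpha'\big].
$$

The momentum integrals yield $[(\alpha+2)(\alpha+\alpha'+2)-1]^{-2}$. We integrate over $\alpha'$ by parts and put $v=1/(\alpha+2)$.

The closed forms in (24) follow by partial integration and the standard dilogarithm identities. Their values are $0.66123$, $-0.74509$, $0.32044$, $-0.62231$, and $-0.51924$. Their sum is $\rho_a$.

For $W_C$, let $c_j=1-e^{-2sE_j}$. Carrying out the sums in (21), with the symmetries $1\leftrightarrow2$ and $3\leftrightarrow4$, gives

$$
\begin{aligned}
\Phi={}&P_{125}+P_{345}-\frac{E_5}{E_{125}}\Big[\frac2{E_{35}}+\frac1{E_{1234}}\Big]\\
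&+\frac{4E_2}{E_{125}}\int_0^\infty\!ds\,e^{-2sE_1}c_5\Big[1-\frac{E_{345}+E_1}{E_{345}+2E_1}c_3c_4\Big]+\frac{2E_5}{E_{125}}\int_0^\infty\!ds\,(1-c_1c_2)(1-c_3c_4).
\end{aligned}\tag{25}
$$

Only the two terms $P$ have subdivergences. Each of the others has a definite sign and, as we shall see, a finite residue. We list their contributions to $-6\rho_b$.

For the terms $P$ we use the infrared cutoff $E_5>1$ and absorb $1/\Gamma(2-\delta)$ into $\mu^\epsilon$. Then $\Pi=\delta^{-1}(1+\delta+\dots)E_5^{-\delta}$. At $E_5=1$ the other loop gives

$$
\begin{aligned}
f=\int_{\mathbf q_1}\frac{P_{125}}{E_1E_2}&=\int_0^1dx\;{}_2F_1(1,\delta;2-\delta;x)\Big[\frac{2(x^\delta+x^{-\delta})}{1+x}+\frac{2^{1+2\delta}(x^{1-\delta}+x^\delta)}{(1+x)^2}\Big]\\
&=6l_2+\big(2l_2-2l_2^2+\tfrac{\pi^2}6\big)\delta+O(\delta^2).
\end{aligned}\tag{26}
$$

The hypergeometric function is the $d$-dimensional angular average. It equals $1+\delta[1+(x^{-1}-1)\ln(1-x)]+O(\delta^2)$. The two terms $P$ contribute $-abu^3f(1+\delta)/9\delta^2$ to $W$, and the coupling counterterm in $W_2$ adds $abu^3f/6\delta^2$. The simple pole of the sum gives the contribution $10l_2+2l_2^2-\pi^2/6$.

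For the next two terms we again fix $E_5=1$. Measuring $\mathbf q_1$ from $\mathbf q_5/2$ shows that, for any function $\varphi$,

$$
\int_{\mathbf q_1}\frac{\varphi(E_{12})}{E_1E_2}=\int_{1/2}^\infty\frac{dE}E\,\min(1,2E-1)\,\varphi(E).
$$

The term with $E_{35}$ factorizes and contributes $-2(3\ln\frac43)(2l_2)$. The term with $E_{1234}$ contributes $-D$, where, with $v=1/E_{12}$,

$$
\begin{aligned}
D&=\int_0^2dv\,\frac{\min(v,2-v)}{1+v}\Big[\frac{2(1+v)\ln(1+v)-(2+v)\ln(1+v/2)}v-\ln2v\Big]\\
&=20l_2-12l_3-\tfrac{5\pi^2}{12}+7\mathsf L+\tfrac72l_3^2-10l_2l_3+10l_2^2 .
\end{aligned}\tag{27}
$$

In the first integral of (25) we undo one time integration. Under $\int ds\,e^{-2sE_1}$, the factor $c_3c_4c_5(E_{345}+E_1)/(E_{345}+2E_1)$ is equivalent to

$$
E_3E_4E_5\int_0^sds'\,(2G_3C_4C_5+C_3C_4G_5),
$$

with all propagators joining $s$ and $s'$. We now fix $s=1$ in both integrals of (25) and write their $\mathbf q_1$ loops as Laplace transforms in $E_5$. To this end we exponentiate $1/E_{125}$ and use

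$$
\int_{\mathbf q_1}\frac{e^{-\alpha E_1-\alpha'E_2}}{E_1}=\frac1{\alpha'^2}\int_{\alpha\alpha'/(\alpha+\alpha')}^{\alpha'}dx\,e^{-xE_5}.
$$

With $Y=\sqrt{x^2+2x+4}$, the densities in $x$ are

$$
\begin{aligned}
\int_{\mathbf q_1}\frac{2e^{-2E_1}}{E_1E_{125}}:&\quad\omega_1=\frac{x+2-Y}x,\\
\int_{\mathbf q_1}\frac{2c_1e^{-2E_2}}{E_1E_{125}}:&\quad\min\Big(1,\frac3{x+2}\Big)-\frac{x+4-Y}{x+2},\\
\int_{\mathbf q_1}\frac{1-c_1c_2}{E_1E_2}:&\quad\min\Big(1,\frac1x\Big).
\end{aligned}
$$

Since $E_5/E_{125}=1-E_{12}/E_{125}$, the third density minus the first two belongs to $\int_{\mathbf q_1}E_5(1-c_1c_2)/(E_1E_2E_{125})$. It equals

$$
\omega_2=\frac{2\,[\,Y-\max(2,x+1)\,]}{x(x+2)} .\tag{28}
$$

What remains are sunsets formed by lines 3, 4, and 5, with an extra factor $e^{-xE_5}$. By (22), the one multiplying $\omega_2$ is

$$
S_2=\int_0^\infty\frac{dw}{w^2}(1-e^{-w/x})(1-e^{-w})=\frac{(1+x)\ln(1+x)}x-\ln x .
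$$

In the one multiplying $\omega_1$, we replace $1/(E_3E_4)$ by $2\int d\sigma\,e^{-\sigma E_{34}}/E_4$. We cut off this integral and the one over $\sigma=1-s'$ at the same $\sigma_0\to0$. With $V=\sqrt{2x+4}$ and $H=V^2-(2-\sigma)^2$, (22) gives

$$
\begin{aligned}
S_1={}&\frac{1+\ln(x/2\sigma_0)}x-\frac{1+\ln[(x+2)/2\sigma_0]}{x+2}-\int_{\sigma_0}^1\frac{2\,d\sigma}{\sigma^2}\ln\frac{(V^2-\sigma)H}{(2x+3\sigma)(V^2-\sigma^2)}\\
&-\int_0^1\frac{d\sigma}{(x+\sigma)^2}\ln\frac{H^2}{\sigma(2-\sigma)(2x+3\sigma)(2x+2+\sigma)}\\
={}&\frac{\ln(1+x)}x-\frac1{x+2}\ln\frac{(2x+3)^2}{4(x+1)}+\frac4V\,\mathrm{artanh}\frac2{(2x+1)V}.
\end{aligned}\tag{29}
$$

The two integrals of (25) therefore contribute $2\mathcal J$, where

$$
\mathcal J=\int_0^\infty dx\,(\omega_1S_1+\omega_2S_2)\simeq2.5207 .\tag{30}
$$

Quadrature by hand gives $1.09225$ and $1.42848$ for its two parts. Collecting terms,

$$
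-6\rho_b=10l_2+2l_2^2-\tfrac{\pi^2}6-12l_2\ln\tfrac43-D+2\mathcal J .
$$

This completes the derivation of (5) and (6). Inserting (12) gives (7).

In place of the cubic polynomial in (7), Ref. [7] has $7.2985\,(n^3+17.3118n^2+153.2670n+383.5519)$. This corresponds to $\rho_b=-1.3919$ and $\rho_a=-1.0865$. The first number agrees with ours, which is an independent check of (25)–(30). The second is lower than ours by $0.1816$.

The size of the difference suggests its origin. In a calculation at $T_c$, the one-loop term $(ag/2\delta)(\lambda t)^\delta$ contains the kinetic coefficient $\lambda$. The two-loop counterterm of $\lambda$ then contributes $(6\ln\frac43-1)/8$ to $\rho_a$. Reversing its sign lowers $\rho_a$ by $0.1815$. We cannot tell from Ref. [7] whether this is what happened. No such counterterm enters our calculation, because $W$ is independent of the unit of time and has no one-loop term.

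We next derive the ratio (4). Let $K_c$ denote $K$ at $\tau=0$, and introduce the weighted mean

$$
\mathcal M[\varphi]=\int_0^\infty dv\,(2-v)\,e^{-v}\,\varphi(v/2r).\tag{31}
$$

It satisfies

$$
\mathcal M[t^p]=(1-p)\,\Gamma(1+p)\,(2r)^{-p},\qquad\mathcal M[(t-t_0)_+]=-t_0\,e^{-2rt_0}.
$$

At the fixed point $K_c\propto t^{\theta'}$, and therefore

$$
\mathcal M[\ln K_c]=\ln K_c(1/r)-(1+\gamma_E+l_2)\,\theta' .\tag{32}
$$

Since $rt_\tau=1+O(g^2)$, replacing $1/r$ by $t_\tau$ changes $\ln K_c$ only at three loops. It remains to find $\ln K_\infty-\mathcal M[\ln K_c]$.

For the tadpole graphs, (17) gives

$$
K_c^{-2}=\sum_{k\ge0}\frac{(-\hat g\,t^\delta)^k}{\Gamma(1+k\delta)},\qquad K_\infty^2=1+(1-\delta)\,\hat g\,(2r)^{-\delta}.
$$

The difference vanishes at first order. At second order it tends to $-\frac14(1+\pi^2/6)(ag)^2$ as $\delta\to0$.

For the sunset, put $\sigma=t-s$ and write $C_j=\int_\sigma^{2t-\sigma}d\alpha_j\,e^{-\alpha_jE_j}$. Its contribution to $\dot K/K$ becomes

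$$
ag^2\int_0^\infty d\sigma\int_\sigma^\infty d\alpha_1\,d\alpha_2\,\frac{e^{-r(\alpha_1+\alpha_2)}\,\Theta(t-t_0)}{[\alpha_1\alpha_2+\sigma(\alpha_1+\alpha_2)]^{d/2}},\qquad t_0=\frac{\sigma+\max_j\alpha_j}2,\tag{33}
$$

where $\Theta$ is the step function. The numerator turns into $-t_0e^{-r(\alpha_1+\alpha_2)}$ in $\ln K_\infty$, and into $-t_0e^{-2rt_0}$ in $\mathcal M[\ln K_c]$. The difference is finite in $d=4$, where integration over the common scale gives $t_0\ln[(\alpha_1+\alpha_2)/2t_0]$. Set $\sigma=1$, and let $A<B$ be the two numbers $1+\alpha_j$. The result is $ag^2\kappa$, with

$$
\begin{aligned}
\kappa&=\int_2^\infty dB\int_2^BdA\,\frac B{(AB-1)^2}\ln\frac{A+B-2}B\\
&=\int_2^\infty dB\Big[\frac1{(B-1)^2}\ln\frac{B(B+1)}{2(2B-1)}-\frac1{B^2-1}\ln\frac{2(B-1)}B\Big].
\end{aligned}\tag{34}
$$

The first term integrates to $\frac32\ln\frac43$, and the second gives the rest of the value stated below (4). Finally $au_*=2\theta'$ and $au_*^2=3\eta$ to leading order. Together with (32), this gives (4).

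Now let $m_i$ be arbitrary. At one loop $t_\tau=1/r$, and

$$
\dot m=-\big[r+\tfrac g6m^2+r_1(t)\big]m,\qquad r_1=\frac g6\int_{\mathbf q}\Big[(n-1)C_\perp+3C_\parallel-\frac{n+2}E\Big],\tag{35}
$$

where $C_\perp$ and $C_\parallel$ are the transverse and longitudinal equal-time correlators. The variable $x(t)=gm^2/(6r+gm^2)$ obeys

$$
\partial_t\ln x=-2r-2(1-x)\,r_1,
$$

so $x=x_0e^{-2rt}$ at zeroth order. The responses at zero momentum are $m(t)/m(s)$ and $\dot m(t)/\dot m(s)$. Hence

$$
C_{\perp,\parallel}=2\int_0^tds\,e^{-2E(t-s)}\Big[\frac{1-x(s)}{1-x(t)}\Big]^j,
$$

with $j=1$ and $j=3$, respectively. We choose units with $2r=1$ and integrate over $t$ at fixed $\sigma=t-s$. With $p=1-e^{-\sigma}$,

$$
\begin{aligned}
\ln M_\infty-\frac12\ln\frac{3x_0}g&=\frac{2^\delta g}{12}\int_0^\infty\frac{d\sigma\,e^{-\sigma}}{\sigma^{2-\delta}}\Big\{(n+2)\sigma+3\int_0^{x_0}\!dx\Big[2p-\frac{3p^2x}{1-xe^{-\sigma}}+\frac{p^3x^2}{(1-xe^{-\sigma})^2}\Big]\Big\}\\
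&=\frac{2^\delta g}{12}\Big\{\Gamma(\delta)\big[n+2+6x_0(1+\delta-2\delta l_2)\big]-3\Omega(x_0)+O(\delta)\Big\}.
\end{aligned}\tag{36}
$$

The series (10) arises on expanding in $x$, since $\int_0^\infty d\sigma\,\sigma^{-2}p^2e^{-k\sigma}=h_k$.

Let $M_{\rm lin}$ be the term of $M_\infty$ linear in $m_i$, and let $M_{\rm sat}$ be the limit of $M_\infty$ as $m_i\to\infty$. By (1) and (3), $X=M_{\rm lin}^2/(M_{\rm lin}^2+M_{\rm sat}^2)$. When $x_0$ is eliminated in favor of $X$, all poles cancel and (36) becomes

$$
\ln(M_\infty/M_{\rm sat})=\tfrac12\ln X+\tfrac u4\big[X\Omega(1)-\Omega(X)\big].
$$

At $u=u_*$ this is (8).

At $\tau=0$ and $m_i=\infty$, the bracket in $C_{\perp,\parallel}$ is replaced by $s/t$, and (35) gives

$$
\ln m_c(t)=\frac12\ln\frac3{gt}+\frac{g\,(2t)^\delta}{12\,\delta}\Big[n+8-\frac{27}2\delta+O(\delta^2)\Big].\tag{37}
$$

Subtracting (37) at $t=t_\tau=2$ from (36) at $x_0=1$ gives (9).

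Two further checks are available. For $n\to\infty$, (8) reduces to the square-root form of Ref. [1]. The solution given there implies $\mathcal R_i^2=(1-\delta)2^{-\delta}/\Gamma(1-\delta)$ and $\mathcal R_\infty^2=2^{1-\delta}/\Gamma(1-\delta)$, in agreement with (4) and (9). For $X\to1$, one has $\Omega(X)-\Omega(1)\approx2(1-X)\ln(1-X)$. This logarithm is the first-order term of $(1-X)^{1+u_*}$. Since $x_i=1-u_*+O(\epsilon^2)$, the leading correction to $M_{\rm sat}$ is linear in $t_i/t_\tau$, as it is for $n=\infty$.

For the Ising case, (7) reads $\theta'=0.0833\,\epsilon+0.0472\,\epsilon^2-0.0498\,\epsilon^3$. The last coefficient is $-0.0515$ in Ref. [7], so the correction is numerically small. Inserting the three-dimensional values $\theta'=0.108(2)$ [12] and $\eta=0.0363$ [13] in (4) gives the estimate $\mathcal R_i\approx0.78$. The two second-order terms nearly cancel, and change the first-order estimate by less than one percent. The prediction could be tested by comparing two quenches from the same initial state, one to $T_c$ and one slightly above it.

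In summary, we have extended the long-time memory law of Ref. [1] from a scaling statement, solved only for $n=\infty$, to an explicit result for all $n$. Its exponent is given to three loops, its universal prefactor to two loops, and its full dependence on $m_i$ to one loop. These are results of renormalized perturbation theory for the bulk. Finite systems and models with conserved densities remain to be treated at this order.

&nbsp;

[1] U. Ritschel and H. W. Diehl, Phys. Rev. E **51**, 5392 (1995); cond-mat/9409057.

[2] P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys. **49**, 435 (1977).

[3] H. K. Janssen, B. Schaub, and B. Schmittmann, Z. Phys. B **73**, 539 (1989).

[4] H. W. Diehl and U. Ritschel, J. Stat. Phys. **73**, 1 (1993); U. Ritschel and H. W. Diehl, Nucl. Phys. B **464**, 512 (1996); Z.-B. Li, U. Ritschel, and B. Zheng, cond-mat/9409058.

[5] P. Calabrese, A. Gambassi, and F. Krzakala, cond-mat/0604412; P. Calabrese and A. Gambassi, cond-mat/0610266.

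[6] R. Bausch and H. K. Janssen, Z. Phys. B **25**, 275 (1976); R. Bausch, E. Eisenriegler, and H. K. Janssen, Z. Phys. B **36**, 179 (1979).

[7] P. V. Prudnikov, V. V. Prudnikov, and I. A. Kalashnikov, arXiv:1005.4950.

[8] F. Ihssen, V. Pagni, J. Marino, S. Diehl, and N. Defenu, arXiv:2504.00815.

[9] H. Kleinert and V. Schulte-Frohlinde, *Critical Properties of $\phi^4$-Theories* (World Scientific, Singapore, 2001).

[10] N. V. Antonov and A. N. Vasil'ev, Theor. Math. Phys. **60**, 671 (1984); for higher orders see L. Ts. Adzhemyan et al., arXiv:2111.04719.

[11] A. A. Vladimirov, Theor. Math. Phys. **43**, 417 (1980).

[12] A. Jaster, J. Mainville, L. Schülke, and B. Zheng, J. Phys. A **32**, 1395 (1999).

[13] D. Simmons-Duffin, J. High Energy Phys. 03 (2017) 086.
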